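\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Bp}{B_{p^\infty}}
\newcommand{\Ep}{E_{p^\infty}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\title{Ranks of Selmer groups over division fields}
\author{Claude}
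\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Fix a prime $p$, a number field $F$ of degree $d$, and an abelian variety $B$ over $F$ of dimension $g\geq1$. We consider Galois extensions $F_\infty/F$ of the following kind.

\medskip
\noindent{\bf Hypothesis I}
\begin{enumerate}
\item $\Sigma=\Gal(F_\infty/F)$ is a $p$-adic Lie group,
\item only finitely many primes of $F$ ramify in $F_\infty$,
\item the group $\Bp$ of $p$-power torsion points is rational over $F_\infty$.
\end{enumerate}

\noindent The basic examples are the fields $F(A_{p^\infty})$, where $A$ is an abelian variety having $B$ as an isogeny factor. Let $\Sel(B/F_\infty)$ be the $p$-primary Selmer group. Its Pontryagin dual $\cC(B/F_\infty)$ is finitely generated over the Iwasawa algebra $\Lambda(\Sigma)$. If $R\subset\Sigma$ is an open torsion-free pro-$p$ subgroup, then $\Lambda(R)$ is a noetherian domain \cite{lazard,neumann}, and the normalised rank
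\begin{equation}\label{rk}
\rk M=\frac{\rank_{\Lambda(R)}M}{[\Sigma:R]}
\end{equation}
of a finitely generated module $M$ does not depend on $R$. We write $m$ for the least index of such a subgroup. Thus the rank of a $\Lambda(\Sigma)$-module lies in $\frac1m\ZZ$.

What is the rank of $\cC(B/F_\infty)$? For $v\mid p$, let $f_v$ be the dimension of the largest quotient of $V_p(B)$ on which the inertia group at $v$ acts through a finite group. Then $0\leq f_v\leq g$. For an elliptic curve, $f_v$ is $0$ if the reduction at $v$ is potentially supersingular, and $1$ otherwise. Put
\begin{equation}
\tau_p(B/F)=\sum_{v\mid p}(g-f_v)[F_v:\QQ_p].
\end{equation}

\begin{con}\label{conj}
Under Hypothesis I, we have $\rk\cC(B/F_\infty)=\tau_p(B/F)$.
\end{con}

In the ordinary case this says that $\cC(B/F_\infty)$ is torsion, as was proposed by Harris \cite{harris}. The general formula is modelled on Schneider's conjecture \cite{schneider} for the cyclotomic $\ZZ_p$-extension. For an elliptic curve $E$ it was put forward by Coates and Howson \cite{coates,coateshowson} when $F_\infty=F(\Ep)$, and by Zerbes \cite[\S3.3]{zerbes} when $F_\infty=F(A_{p^\infty})$. The Euler characteristic formulae of those papers take it as a hypothesis. What they prove in general is
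\begin{equation}\label{old}
\tau_p(E/F)\leq\rk\cC(E/F_\infty)\leq d;
\end{equation}
for abelian varieties the corresponding upper bound is $gd$ (see \cite{ochivenjakob}). The main situations in which the conjecture is known for elliptic curves are these:
\begin{enumerate}
\item $E$ is potentially supersingular at every $v\mid p$, so that the two sides of \eqref{old} agree;
\item $E$ has complex multiplication and $F_\infty$ is abelian over the field of complex multiplication;
\item $E$ is ordinary at every $v\mid p$, and $F_\infty$ is a pro-$p$ extension of a number field $L\supset F$ for which $\cC(E/L^{cyc})$ is finitely generated over $\ZZ_p$ (\cite[Theorem 6.4]{coateshowson}, \cite[\S5]{zerbes}).
\end{enumerate}
To use (iii) one needs Mazur's conjecture for $E$ over $L$ and the vanishing of a $\mu$-invariant; see \cite{linyin} for recent work on the latter. Torsionness over $L^{cyc}$ alone does not lift by a formal argument, because that form of Nakayama's lemma fails for insoluble groups \cite{balisterhowson}.

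Our results assume nothing about Selmer groups over smaller fields. Let
\begin{equation}
s=\sum_{v\mid p,\ f_v>0}[F_v:\QQ_p],\qquad
\beta=\min\Big\{\frac s2,\ \frac{2s^2}{d+2s}\Big\}.
\end{equation}
For an elliptic curve, $s$ is the length of the interval left open by \eqref{old}.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over $F$ without complex multiplication, and suppose that Hypothesis I holds for $B=E$. Then
\begin{equation}\label{new}
0\leq\rk\cC(E/F_\infty)-\tau_p(E/F)\leq\max\Big\{0,\ \beta-\frac1m\Big\}.
\end{equation}
Conjecture~\ref{conj} is true for $E$ whenever
\begin{equation}\label{criterion}
ms^2<d+2s\qquad\text{or}\qquad ms\leq3.
\end{equation}
\end{thm}

\begin{thm}\label{abvar}
Let $B$ be any abelian variety over $F$, suppose that Hypothesis I holds, and put $f=\max_{v\mid p}f_v$. Then
\begin{equation}
0\leq\rk\cC(B/F_\infty)-\tau_p(B/F)\leq f\beta .
\end{equation}
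Conjecture~\ref{conj} is true for $B$ whenever $m\beta<1$.
\end{thm}

For instance, if $\Sigma$ is pro-$p$ and torsion-free, Theorem~\ref{main} proves the conjecture as soon as $s<1+\sqrt{d+1}$. It also applies when the image of Galois is as large as possible. If $p\geq5$ and $F_\infty=F(\Ep)$, then $m\leq(p-1)^2(p+1)$, so for given $p$ and $s$ the conjecture holds over every number field of sufficiently large degree. When all primes above $p$ are ordinary, the bound $gd$ is replaced by $gd/2$.

We do not prove Conjecture~\ref{conj} in general. If $E$ is ordinary at every prime above $p$, condition \eqref{criterion} can only hold for $p\leq3$. So we bound the rank in the setting of the Euler characteristic formula of \cite{zerbes}, where $p\geq5$, but we do not remove the torsion hypothesis from that formula.

The main arithmetic input is Waldschmidt's lower bound \cite{waldschmidt} for the rank of a matrix of $p$-adic logarithms. Its use for the units of a single number field is also due to him \cite{waldschmidt2}; see \cite{maksoud} for refinements. Transcendence was applied to abelian Iwasawa modules with restricted ramification by Greenberg \cite{greenberg} and by Hida and Tilouine \cite{hidatilouine}. Here we apply it along a non-abelian tower and combine it with the way the formal group moves from one prime of $F_\infty$ to another. A proof of the algebraic independence of $p$-adic logarithms has recently been announced (see the account in \cite{feng}); we make no use of it.

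\paragraph{Notation.} We fix an open normal uniform subgroup $R_0$ of $\Sigma$ and put $R_n=R_0^{p^n}$. The fixed field of $R_n$ is $F_n$, and $N_n=[F_n:F]$. By the Weil pairing $F_\infty$ contains $\mu_{p^\infty}$, so $F_n$ is totally imaginary for large $n$. A \emph{module} means a finitely generated module over the Iwasawa algebra of some open subgroup of $\Sigma$. Its rank is defined by \eqref{rk} with $R$ small enough, and maps of modules are only required to commute with some open subgroup. Tensor products are over $\ZZ_p$ and carry the diagonal action. We fix a finite set $S$ of primes of $F$ containing the infinite primes, those above $p$, those of bad reduction for $B$, and those which ramify in $F_\infty$.

\subsection{Strategy}

Let $\cX$ be the Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $S$, and let $\cU$ be its semi-local counterpart at $p$. There is a natural map
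\begin{equation}
\varphi:\cU\longrightarrow\cX ,
\end{equation}
and we put
\begin{equation}\label{W}
W=\{x\in\cU:\ p^k\varphi(x)=0\text{ for some }k\}.
\end{equation}
Let $T$ be the Pontryagin dual of $\Bp$. The local condition at a prime $w\mid p$ of $F_\infty$ is described by a direct summand $L_w$ of $T$, and these summands define a submodule $\cU(L)$ of $\cU\otimes T$. We shall see that
\begin{equation}\label{fundamental}
\rk\cC(B/F_\infty)-\tau_p(B/F)=\rk\big(\cU(L)\cap(W\otimes T)\big).
\end{equation}

Section~\ref{local} sets up the local modules. In Section~\ref{global} we prove \eqref{fundamental} and bound the part of $W$ supported on a given set of primes. The essential point is that the bound is \emph{quadratic} in the size of the set. Theorem~\ref{abvar} follows. In Section~\ref{noncm} we treat elliptic curves without complex multiplication. If the right-hand side of \eqref{fundamental} were as large as the argument of Section~\ref{global} allows, then $W$ would contain too many elements of small support, contradicting the quadratic bound. This gives Theorem~\ref{main}. Section~\ref{examples} contains examples.

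\section{Local Results}\label{local}

\subsection{Ranks and lengths}

We first record the facts about modules that we need. If $M$ is killed by a power of $p$, and $R$ is a small open uniform subgroup of $\Sigma$, put
\begin{equation}
\ell(M)=\frac1{[\Sigma:R]}\sum_{i\geq0}\rank_{\mathbb F_p[[R]]}\big(p^iM/p^{i+1}M\big).
\end{equation}
This is the $\mu$-invariant of \cite{howson,venjakob}, normalised so as to be independent of $R$.

\begin{lem}\label{facts}
Let $M$ be a module.
\begin{enumerate}
\item Both $\rk$ and $\ell$ are additive in short exact sequences.
\item If $T'$ is a continuous representation of $\Sigma$ on $\ZZ_p^r$, then $M\otimes T'$ is a module of rank $r\cdot\rk M$.
\item $\rank_{\ZZ_p}M_{R_n}=(\rk M+o(1))N_n$ as $n\to\infty$.
\item $\ell(M/p^k)=k\rk M+O(1)$ as $k\to\infty$. There is no error term if $M$ has no $p$-torsion.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and the second assertion of (iv), see \cite{howson,venjakob}. The first assertion of (iv) follows, since the $p$-primary torsion of $M$ has finite exponent. For (ii), tensor a finite free $\Lambda(R)$-resolution of $M$ with $T'$ and use that $\Lambda(R)\otimes T'$ is free of rank $r$. Part (iii) is Harris's asymptotic formula \cite[Theorem 1.10 and the correction]{harris}; another proof is in \cite{blls}.
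\end{proof}

\begin{lem}\label{kernel}
Let $\alpha:M\to M'$ be a map of modules without $p$-torsion, and let $\alpha_k$ be its reduction modulo $p^k$. Then $\ell(\ker\alpha_k)=k\rk(\ker\alpha)+O(1)$.
\end{lem}
\begin{proof}
By Lemma~\ref{facts},
\[
\ell(\ker\alpha_k)=k(\rk M-\rk M')+\ell\big((\coker\alpha)/p^k\big),
\]
and the last term is $k\rk(\coker\alpha)+O(1)$.
\end{proof}

\subsection{The semi-local module}

Let $\cP$ be the profinite set of primes of $F_\infty$ above $p$. An open and closed subset $\Omega\subset\cP$ is, for large $n$, the set of primes above some set $\Omega_n$ of primes of $F_n$. The formula
\begin{equation}
\nu(\Omega)=\frac1{N_n}\sum_{w\in\Omega_n}[F_{n,w}:\QQ_p]
\end{equation}
defines a $\Sigma$-invariant measure on $\cP$ of total mass $d$. Write $\widehat F_{n,w}^\times$ for the $p$-adic completion of $F_{n,w}^\times$, and set
\begin{equation}
U_{\Omega,n}=\bigoplus_{w\in\Omega_n}\widehat F_{n,w}^\times,\qquad
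\cU_\Omega=\varprojlim_n U_{\Omega,n},\qquad \cU=\cU_{\cP},
\end{equation}
the limit being taken under norms. For $w\in\cP$ let $\cU_w=\varprojlim\widehat F_{n,w}^\times\subset\cU$. By local class field theory this is the Galois group of the maximal abelian pro-$p$ extension of $F_{\infty,w}$. As an $R_n$-module, $\cU_\Omega$ is the direct sum of the modules induced from the $\cU_w$, with one $w$ chosen above each prime in $\Omega_n$. The map $\varphi$ sends $\cU_w$ onto the decomposition group of $w$ in $\cX$.

\begin{lem}\label{semilocal}
Let $\Omega\subset\cP$ be open and closed.
\begin{enumerate}
\item $\rank_{\ZZ_p}U_{\Omega,n}=(\nu(\Omega)+o(1))N_n$, and the kernel and cokernel of $(\cU_\Omega)_{R_n}\to U_{\Omega,n}$ have $\ZZ_p$-rank $o(N_n)$.
\item $\cU_\Omega$ is a module of rank $\nu(\Omega)$ without $p$-torsion.
\item The kernel of the Kummer map $U_{\Omega,n}\to\Hom_{R_n}(\cU_\Omega,\ZZ_p(1))$ has $\ZZ_p$-rank $o(N_n)$.
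\end{enumerate}
\end{lem}
\begin{proof}
Since $\mu_{p^\infty}\subset F_\infty$, every finite prime has an infinite decomposition group in $\Sigma$. Hence $\#\Omega_n=o(N_n)$, which gives the rank of $U_{\Omega,n}$. Let $D\subset R_n$ be the decomposition group of $w\in\cP$. There is an exact sequence
\[
H_2(D,\ZZ_p)\to(\cU_w)_D\to\widehat F_{n,w}^\times\to H_1(D,\ZZ_p)\to0 .
\]
The outer terms are finitely generated, and their ranks are bounded in terms of $\dim\Sigma$, by comparison with Lie algebra cohomology \cite{lazard}. This proves (i). Nakayama's lemma now shows that $\cU_\Omega$ is finitely generated, and Lemma~\ref{facts}(iii) gives its rank. We have $H^2(F_{\infty,w},\ZZ/p)=0$, because $p^\infty$ divides the degree of $F_{\infty,w}$. So the dual of $\cU_\Omega$ is divisible, which completes (ii).

The map in (iii) is the direct sum over $\Omega_n$ of the restriction maps
\[
H^1(F_{n,w},\ZZ_p(1))\to\Hom_D(\cU_w,\ZZ_p(1)).
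\]
Each has kernel $H^1(D,\ZZ_p(1))$. This has rank at most $\dim\Sigma$, because a closed subgroup of the uniform group $R_n$ is generated by $\dim\Sigma$ elements.
\end{proof}

Locally constant functions on $\cP$ act on $\cU$, the characteristic function of $\Omega$ acting as the projection onto $\cU_\Omega$. By continuity $\cU$ is a module over the ring $C(\cP,\ZZ_p)$ of continuous functions.

Let $T'$ be a representation as in Lemma~\ref{facts}(ii). By a \emph{family} in $T'$ we mean a collection $L'=(L'_w)_{w\in\cP}$ of direct summands of $T'$ with $L'_{\sigma w}=\sigma L'_w$ for all $\sigma\in\Sigma$. Then $L'_w/p^k$ is a locally constant function of $w$ for every $k$. In particular there is a continuous family of projectors $e(w)$ of $T'$ with images $L'_w$, and we define
\begin{equation}
\cU(L')=e(\cU\otimes T').
\end{equation}
This is the closure of the sum of the groups $\cU_w\otimes L'_w$. Thus it is independent of $e$ and stable under $\Sigma$, and it is a direct summand of $\cU\otimes T'$ over $\ZZ_p$. If $\cP=\coprod\Omega_i$ is a finite partition into open sets on which $L'_w/p^k$ takes constant values $\bar L_i$, then
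\begin{equation}\label{modpk}
\cU(L')/p^k=\bigoplus_i\,(\cU_{\Omega_i}/p^k)\otimes\bar L_i .
\end{equation}
Taking $k=1$ and using Lemma~\ref{facts}(iv), we get
\begin{equation}\label{rankfamily}
\rk\cU(L')=\int_{\cP}\rank_{\ZZ_p}(L'_w)\,d\nu(w).
\end{equation}

\subsection{The local conditions at $p$}

Let $w\in\cP$ lie above $v$. Let $C_w\subset\Bp$ be the image of the smallest inertia-stable subspace of $V_p(B)$ such that inertia at $w$ acts on the quotient through a finite group. Let $L_w\subset T$ be the annihilator of $C_w$. Then $L=(L_w)$ is a family in $T$, and $L_w$ has rank $f_v$.

\begin{lem}\label{CG}
A class $\xi\in H^1(F_{\infty,w},\Bp)=\Hom(\cU_w\otimes T,\QQ_p/\ZZ_p)$ lies in the image of the Kummer map of $B$ if and only if it vanishes on $\cU_w\otimes L_w$.
\end{lem}
\begin{proof}
The field $F_{\infty,w}$ contains $\mu_{p^\infty}$ and is therefore deeply ramified. By Coates and Greenberg \cite[Proposition 4.3]{coatesgreenberg}, the Kummer image is then the image of $H^1(F_{\infty,w},C_w)$. By Hypothesis I(iii) this is $\Hom(\cU_w,C_w)$.
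\end{proof}

\section{Global Calculations for Abelian Varieties}\label{global}

Throughout this section $B$ is arbitrary and Hypothesis I is in force. With $W$ as in \eqref{W}, we put
\begin{equation}
W_\Omega=W\cap\cU_\Omega,\qquad K=\cU(L)\cap(W\otimes T).
\end{equation}
Note that $\cU/W$ has no $p$-torsion, and that $W/\ker\varphi$ has finite exponent.

\subsection{The rank of the Selmer group}

\begin{prop}\label{excess}
$\rk\cC(B/F_\infty)=\tau_p(B/F)+\rk K$.
\end{prop}
\begin{proof}
The Selmer group is the subgroup of
\[
\Hom(\cX,\Bp)=\Hom(\cX\otimes T,\QQ_p/\ZZ_p)
\]
cut out by the local conditions at the finite primes above $S$. Since $\mu_{p^\infty}\subset F_\infty$, the weak Leopoldt conjecture holds for $F_\infty$ \cite[(10.3.25)]{nsw}, and consequently $\rk\cX=d/2$ (see \cite{ochivenjakob}). So $\rk(\cX\otimes T)=gd$.

At a finite prime $w\nmid p$ the condition is vanishing on the decomposition group of $w$ in $\cX$. That group is procyclic, and $F_n$ has only $o(N_n)$ finite primes above $S$. By Lemma~\ref{facts}(iii), these decomposition groups generate a submodule of rank zero. By Lemma~\ref{CG}, therefore, $\cC(B/F_\infty)$ has the same rank as the cokernel of
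\[
\varphi\otimes1:\cU(L)\to\cX\otimes T .
\]
The kernel of this map has the same rank as $K$. By \eqref{rankfamily}, its source has rank $\sum_{v\mid p}f_v[F_v:\QQ_p]=gd-\tau_p(B/F)$.
\end{proof}

\subsection{Elements of small support}

Our main estimate is the following. The set $\Omega$ is not assumed to be stable under $\Sigma$.

\begin{prop}\label{support}
For every open and closed subset $\Omega\subset\cP$,
\begin{equation}
\rk W_\Omega\leq\min\Big\{\frac{\nu(\Omega)}2,\ \frac{2\nu(\Omega)^2}{d+2\nu(\Omega)}\Big\}.
\end{equation}
\end{prop}

We deduce it from three lemmas. We may assume that $\Omega$ is not empty, and we write $\nu=\nu(\Omega)$. Let $\mathcal E_n\subset U_{\Omega,n}$ be the $\ZZ_p$-submodule generated by the $S$-units of $F_n$, and let $e_n$ be its rank. The first two lemmas are a form of the classical reflection principle.

\begin{lem}\label{upper}
$e_n\leq(\nu-\rk W_\Omega+o(1))N_n$.
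\end{lem}
\begin{proof}
An $S$-unit of $F_n$ has a global Kummer character $\cX\to\ZZ_p(1)$. Its image under the map of Lemma~\ref{semilocal}(iii) is the composite of this character with $\varphi$, and so vanishes on $W_\Omega$. Hence $\mathcal E_n$ maps to
\[
\Hom_{R_n}(\cU_\Omega/W_\Omega,\ZZ_p(1))
\]
with a kernel of rank $o(N_n)$. Now apply Lemma~\ref{facts}(iii) to the Tate twist $(\cU_\Omega/W_\Omega)(-1)$, which has rank $\nu-\rk W_\Omega$.
\end{proof}

\begin{lem}\label{lower1}
$e_n\geq(\rk W_\Omega+o(1))N_n$.
\end{lem}
\begin{proof}
Put $W'=\cU_\Omega\cap\ker\varphi$, which has the same rank as $W_\Omega$. By Lemmas~\ref{semilocal}(i) and~\ref{facts}(iii), the cokernel of $W'\to U_{\Omega,n}$ has rank at most $(\nu-\rk W'+o(1))N_n$. So the image has rank at least $(\rk W'+o(1))N_n$.

Take an element of this image and extend it by $1$ at the other finite primes of $F_n$ above $S$. The result is killed by the reciprocity map for the maximal abelian pro-$p$ extension of $F_n$ unramified outside $S$. By global class field theory it lies in the $\ZZ_p$-span of the $S$-units. Thus the image of $W'$ is contained in $\mathcal E_n$.
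\end{proof}

\begin{lem}\label{lower2}
$e_n\geq\Big(\dfrac{\nu d}{d+2\nu}+o(1)\Big)N_n$.
\end{lem}

Lemma~\ref{upper} and Lemma~\ref{lower1} give $\rk W_\Omega\leq\nu/2$. Lemma~\ref{upper} and Lemma~\ref{lower2} give
\[
\rk W_\Omega\leq\nu-\frac{\nu d}{d+2\nu}=\frac{2\nu^2}{d+2\nu}.
\]
So Proposition~\ref{support} is reduced to Lemma~\ref{lower2}, which we prove next.

\subsection{Logarithms of units}

For an $a\times b$ matrix $M$ over $\CC_p$ and a subspace $Y\subset\QQ^a$, write
\[
Y^\perp=\{z\in\QQ^b:\ {}^ty\,Mz=0\text{ for all }y\in Y\}.
\]
We use the following theorem of Waldschmidt \cite[Th\'eor\`eme 2.1.p]{waldschmidt}; see also \cite{roy}.

\begin{thm}\label{wald}
Suppose that the entries of $M$ are $p$-adic logarithms of algebraic numbers which are units in $\CC_p$. Let $\theta\geq0$ be such that $\codim Y^\perp\geq\theta\dim Y$ for every subspace $Y\subset\QQ^a$. Then
\[
\rank M\geq\frac{\theta}{1+\theta}\,a .
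\]
\end{thm}

To check its hypothesis we must know that $F_\infty$ is far from being a CM field. Fix embeddings of $\overline\QQ$ in $\CC$ and in $\CC_p$, and let $c\in G_\QQ=\Gal(\overline\QQ/\QQ)$ be complex conjugation. Let $I_n$ be the set of embeddings of $F_n$ in $\overline\QQ$. It has $dN_n$ elements, and $G_\QQ$ permutes them transitively.

\begin{lem}\label{orbits}
There is a conjugate $c'$ of $c$ in $G_\QQ$ such that the number $t_n$ of orbits of $c'c$ on $I_n$ is $o(N_n)$.
\end{lem}
\begin{proof}
For an embedding $\iota:F\to\overline\QQ$ put $V_\iota=V_p(\iota B)$. The group $G_\QQ$ acts on $V=\bigoplus_\iota V_\iota$, permuting the summands. The Lie algebra $\mathfrak g$ of its image preserves each summand. Let $\mathfrak g^-=\{X\in\mathfrak g:cXc=-X\}$.

We claim that $\mathfrak g^-$ acts non-trivially on each $V_\iota$. Otherwise $X-cXc$ kills $V_\iota$ for all $X\in\mathfrak g$, so that $c:V_\iota\to V_{c\iota}$ commutes with an open subgroup of $G_\QQ$. By Faltings's isogeny theorem \cite{faltings}, this map then lies in $\Hom_{\overline\QQ}(\iota B,c\iota B)\otimes_\ZZ\QQ_p$. But it is induced by the anti-holomorphic bijection $(\iota B)(\CC)\to(c\iota B)(\CC)$, so it preserves rational singular homology. Hence it lies in $\Hom_{\overline\QQ}(\iota B,c\iota B)\otimes_\ZZ\QQ$. On real homology, which is the tangent space, it is then both $\CC$-linear and anti-linear. This is impossible, and the claim follows.

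A finite union of proper subspaces cannot cover $\mathfrak g^-$. So we may choose $X\in\mathfrak g^-$ which is non-zero on every $V_\iota$, and so small that $\exp X$ is the image of some $h\in G_\QQ$. Put $c'=hch^{-1}$. Then $\gamma=c'c$ acts on $V$ as $\exp(2X)$, and so has infinite order on every $V_\iota$.

There are integers $k_n\to\infty$ such that $B_{p^{k_n}}$ is rational over $F_n$. If $\gamma^j$ fixes an element of $I_n$ extending $\iota$, then $\gamma^j$ acts trivially on $(\iota B)_{p^{k_n}}$. Hence the length of the shortest orbit of $\gamma$ on $I_n$ tends to infinity.
\end{proof}

Let $n$ be large, and let $J_n\subset I_n$ consist of the embeddings which induce a prime in $\Omega_n$, so that $\#J_n=\nu N_n$. Let $u_1,\dots,u_b$ be a system of fundamental units of $F_n$, and put
\begin{equation}
M_n=\big(\log_p\sigma(u_i)\big)_{\sigma\in J_n,\ 1\leq i\leq b}.
\end{equation}
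The columns of $M_n$ are images of elements of $\mathcal E_n$ under a $\ZZ_p$-linear map, so $e_n\geq\rank M_n$.

\begin{lem}\label{blocks}
For the matrix $M_n$ and every subspace $Y\subset\QQ^{J_n}$,
\[
\codim Y^\perp\geq\frac d{2\nu}\dim Y-\frac{t_n}2-1 .
\]
\end{lem}
\begin{proof}
Regard $\QQ^{J_n}$ as a subspace of $\QQ^{I_n}$, and let $Z$ be the $G_\QQ$-submodule generated by $Y$. Write $Z^\pm$ for the eigenspaces of $c$ on $Z$. We prove three inequalities.

The orthogonal projector $P$ of $\RR^{I_n}$ onto the real span of $Z$ commutes with a transitive group of permutations. So all its diagonal entries equal $\dim Z/\#I_n$. Let $P'$ be the coordinate projector onto $\RR^{J_n}$. The operator $P'PP'$ is positive semi-definite and is the identity on $Y$. Taking its trace, we find
\begin{equation}\label{b1}
\dim Y\leq\frac\nu d\dim Z .
\end{equation}

The $(-1)$-eigenspaces of $c$ and $c'$ on $Z$ have the same dimension. Their intersection is fixed by $c'c$, and so has dimension at most $t_n$. Thus $2\dim Z^-\leq\dim Z+t_n$, that is,
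\begin{equation}\label{b2}
\dim Z^+\geq\tfrac12(\dim Z-t_n).
\end{equation}

Finally, identify $\ZZ^b$ with the group generated by the $u_i$, and let $u\in Y^\perp\cap\ZZ^b$. For $y\in Y$ with integer coordinates, the algebraic unit $\prod_\sigma\sigma(u)^{y_\sigma}$ has $p$-adic logarithm zero, so it is a root of unity. This property of $y$ is preserved by $G_\QQ$. Therefore
\[
\sum_{\sigma\in I_n}y_\sigma\log|\sigma(u)|=0\qquad\text{for all }y\in Z .
\]
By Dirichlet's unit theorem, the map sending a $c$-invariant vector $y\in\RR^{I_n}$ to the linear form $u\mapsto\sum y_\sigma\log|\sigma(u)|$ on $\ZZ^b$ has a kernel of dimension one. Hence
\begin{equation}\label{b3}
\codim Y^\perp\geq\dim Z^+-1 .
\end{equation}
The lemma follows from \eqref{b1}, \eqref{b2} and \eqref{b3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower2}]
Fix $\theta$ with $0<\theta<d/(2\nu)$. Choose $Y_0\subset\QQ^{J_n}$ for which $\theta\dim Y_0-\codim Y_0^\perp$ is maximal. The maximum is at least $0$, so Lemmas~\ref{orbits} and~\ref{blocks} give
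\[
\Big(\frac d{2\nu}-\theta\Big)\dim Y_0\leq\frac{t_n}2+1=o(N_n).
\]
The matrix $M_n$ induces a pairing between $\QQ^{J_n}/Y_0$ and $Y_0^\perp$. Let $M'$ be the matrix of this pairing in bases given by integral vectors. Its entries are $p$-adic logarithms of algebraic units. For $Y\supset Y_0$, maximality gives
\[
\dim Y_0^\perp-\dim Y^\perp\geq\theta(\dim Y-\dim Y_0),
\]
so Theorem~\ref{wald} applies to $M'$. We obtain
\[
e_n\geq\rank M_n\geq\rank M'\geq\frac\theta{1+\theta}(\nu+o(1))N_n .
\]
Letting $\theta$ tend to $d/(2\nu)$ proves the lemma, and with it Proposition~\ref{support}.
\end{proof}

\subsection{Proof of Theorem~\ref{abvar}}

From now on $\Omega$ denotes the set of $w\in\cP$ with $L_w\neq0$. It is stable under $\Sigma$ and has measure $s$. Hence
\begin{equation}\label{Wbound}
\rk W_\Omega\leq\beta\qquad\text{and}\qquad\rk W_\Omega\in\tfrac1m\ZZ .
\end{equation}

\begin{prop}\label{project}
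$\rk K\leq f\cdot\rk W_\Omega$.
\end{prop}
\begin{proof}
For each $w$, almost every $\pi\in\Hom(T,\ZZ_p^f)$, in the sense of Haar measure, is injective on $L_w$. By Fubini's theorem we can fix a $\pi$ which is injective on $L_w$ for $\nu$-almost all $w$. This map need not commute with any open subgroup of $\Sigma$, but its reduction modulo $p^k$ does. Since $K\subset W_\Omega\otimes T$, we get maps of modules
\[
\pi_k:K/p^k\to(W_\Omega/p^k)^f,\qquad \pi'_k:\cU(L)/p^k\to(\cU/p^k)^f .
\]
The quotient $\cU(L)/K$ has no $p$-torsion, so $\ker\pi_k$ embeds in $\ker\pi'_k$. Let $a_k(w)$ be the length of the kernel of $\pi:L_w/p^k\to(\ZZ/p^k)^f$. By \eqref{modpk} and Lemma~\ref{semilocal}(ii),
\[
\ell(\ker\pi'_k)=\int_\cP a_k(w)\,d\nu(w).
\]
We have $a_k(w)\leq fk$ for all $w$, and $a_k(w)$ is bounded in $k$ for almost all $w$. By dominated convergence the integral is $o(k)$. Therefore
\[
k\rk K=\ell(K/p^k)\leq f\,\ell(W_\Omega/p^k)+o(k)=kf\rk W_\Omega+o(k),
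\]
and we let $k\to\infty$.
\end{proof}

The inequalities of Theorem~\ref{abvar} follow from Propositions~\ref{excess} and~\ref{project} and from \eqref{Wbound}. If $m\beta<1$, then \eqref{Wbound} forces $\rk W_\Omega=0$, and hence $\rk K=0$. This completes the proof of the theorem. It has the following consequence for the finite layers.

\begin{cor}\label{MW}
Suppose that $B$ has good ordinary reduction at all primes above $p$. Then the $\ZZ_p$-corank of $\Sel(B/F_n)$, and hence the rank of $B(F_n)$, is at most $(g/2+o(1))[F_n:\QQ]$.
\end{cor}
\begin{proof}
Here $\tau_p(B/F)=0$, $f=g$ and $\beta=d/2$. The kernel of the restriction map $\Sel(B/F_n)\to\Sel(B/F_\infty)^{R_n}$ lies in $H^1(R_n,\Bp)$, whose corank is at most $2g\dim\Sigma$. Apply Lemma~\ref{facts}(iii) to $\cC(B/F_\infty)$.
\end{proof}

\section{Global Calculations for Curves without Complex Multiplication}\label{noncm}

In this section $B=E$ is an elliptic curve without complex multiplication. Thus $T$ has rank two, and $L_w$ is a line for $w\in\Omega$. We show that the inequality of Proposition~\ref{project} is strict unless both sides vanish.

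\begin{prop}\label{strict}
If $\rk W_\Omega>0$, then $\rk K<\rk W_\Omega$.
\end{prop}

To prove this we place $W_\Omega$ and $K$ at the start of an infinite sequence of modules. Put $\cU^{(0)}=\cU_\Omega$. For $j\geq1$ let $\cU^{(j)}\subset\cU\otimes T^{\otimes j}$ be the module attached to the family $(L_w^{\otimes j})$. For $j\geq 0$ set
\begin{equation}
W^{(j)}=\cU^{(j)}\cap(W\otimes T^{\otimes j}),\qquad\delta_j=\rk W^{(j)} .
\end{equation}
Then $W^{(0)}=W_\Omega$ and $W^{(1)}=K$. We have $W^{(j+1)}\subset W^{(j)}\otimes T$, and $\cU^{(j)}/W^{(j)}$ has no $p$-torsion. The first lemma comes from the Euler sequence on the projective line, as in the classical theory of matrix pencils.

\begin{lem}\label{convex}
For all $j\geq0$ we have $2\delta_{j+1}\leq\delta_j+\delta_{j+2}$.
\end{lem}
\begin{proof}
For $w\in\Omega$, the exterior product of the last two factors gives an exact sequence
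\[
0\to L_w^{\otimes(j+2)}\to L_w^{\otimes(j+1)}\otimes T\to L_w^{\otimes j}\otimes\textstyle\bigwedge^2T\to0 .
\]
It can be split continuously in $w$. So the corresponding sequence of $\Sigma$-modules
\[
0\to\cU^{(j+2)}\to\cU^{(j+1)}\otimes T\to\cU^{(j)}\otimes\textstyle\bigwedge^2T\to0
\]
is exact. Since $W^{(j+1)}\otimes T\subset W^{(j)}\otimes T\otimes T$, it restricts to an exact sequence
\[
0\to W^{(j+2)}\to W^{(j+1)}\otimes T\to W^{(j)}\otimes\textstyle\bigwedge^2T .
\]
Now take ranks.
\end{proof}

\begin{lem}\label{inf}
$\inf_j\delta_j=0$.
\end{lem}
\begin{proof}
Let $\mathbb P(T)$ be the compact space of rank one direct summands of $T$, and let $\varepsilon>0$. Partition $\mathbb P(T)$ into its residue classes $\Delta_1,\dots,\Delta_t$ modulo $p^r$, and put
\[
\Omega_i=\{w\in\Omega:L_w\in\Delta_i\}.
\]
By Serre's theorem \cite{serre}, the image of $\Sigma$ in $GL(T)$ is open. So the smallest $\Sigma$-orbit of classes has size tending to infinity with $r$. As $\nu$ is $\Sigma$-invariant, we can fix $r$ so that $\nu(\Omega_i)\leq\varepsilon$ for all $i$. Proposition~\ref{support} then gives
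\begin{equation}\label{small}
\sum_i\rk W_{\Omega_i}\leq\frac2d\sum_i\nu(\Omega_i)^2\leq2\varepsilon .
\end{equation}
For $k\geq1$ consider the intersections
\[
H_{i,k}=(W_\Omega/p^k)\cap(\cU_{\Omega_i}/p^k)\subset\cU_\Omega/p^k .
\]
Lemma~\ref{kernel}, applied to the projection $W_\Omega\to\cU_{\Omega\setminus\Omega_i}$, shows that
\begin{equation}\label{Hik}
\ell(H_{i,k})=k\rk W_{\Omega_i}+O(1)\qquad(k\to\infty).
\end{equation}
We claim that for every $k$ there is a $j$ such that $W^{(j)}/p^k$ embeds in $\bigoplus_iH_{i,k}$.

Let $Q$ be a quadratic form on $T$ which is anisotropic modulo $p$. It takes unit values on primitive vectors. Consider the functions $q/Q^h$ on $\mathbb P(T)$, where $h\geq0$ and $q$ is a form of degree $2h$ with coefficients in $\QQ_p$. They form a $\QQ_p$-algebra of continuous functions which contains the constants and separates points. By the $p$-adic Stone--Weierstrass theorem \cite{kaplansky} this algebra is dense. So there are forms $q_1,\dots,q_t$ of a common degree $j=2h$ such that $q_i/Q^h$ is congruent modulo $p^k$, at every point, to the characteristic function of $\Delta_i$.

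Extend $q_i$ to a linear map $\tilde q_i:T^{\otimes j}\to\QQ_p$ with $\tilde q_i(x^{\otimes j})=q_i(x)$. Since $q_i$ is integral on primitive vectors, $\tilde q_i$ is integral on each $L_w^{\otimes j}$, and so it defines a map
\[
\tilde q_i:\cU^{(j)}\to\cU_\Omega .
\]
Some multiple $p^a\tilde q_i$ is integral on all of $T^{\otimes j}$, and therefore carries $W^{(j)}$ into $W_\Omega$. As $\cU_\Omega/W_\Omega$ has no $p$-torsion, $\tilde q_i$ itself carries $W^{(j)}$ into $W_\Omega$. Modulo $p^k$, the map $\tilde q_i$ commutes with the open subgroup of $\Sigma$ acting trivially on $T/p^{a+k}$, and its image lies in $\cU_{\Omega_i}/p^k$. We thus have a map of modules
\[
(\tilde q_i)_i:W^{(j)}/p^k\longrightarrow\bigoplus_iH_{i,k}.
\]
The form $\sum_iq_i$ takes unit values on primitive vectors, so $\sum_i\tilde q_i:\cU^{(j)}\to\cU_\Omega$ is bijective. Since $W^{(j)}/p^k$ embeds in $\cU^{(j)}/p^k$, our map is injective, and the claim is proved.

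Taking lengths and using \eqref{small} and \eqref{Hik}, we obtain
\[
k\inf_j\delta_j\leq2\varepsilon k+O(1),
\]
where the implied constant depends on the partition but not on $k$. Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strict}]
Suppose that $\delta_1\geq\delta_0>0$. By Lemma~\ref{convex} the differences $\delta_{j+1}-\delta_j$ are non-decreasing, so $\delta_j\geq\delta_0$ for all $j$. This contradicts Lemma~\ref{inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both $\rk K$ and $\rk W_\Omega$ lie in $\frac1m\ZZ$. By Propositions~\ref{project} and~\ref{strict}, either $\rk K=0$ or
\[
\rk K\leq\rk W_\Omega-\frac1m\leq\beta-\frac1m .
\]
With Proposition~\ref{excess} this gives \eqref{new}. Condition \eqref{criterion} says exactly that $\beta<2/m$. In that case $\rk K<1/m$, so $\rk K=0$.
\end{proof}

In particular, for a curve without complex multiplication the constant $1/2$ in Corollary~\ref{MW} can be replaced by a smaller one, depending on $md$.

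\section{Numerical Examples}\label{examples}

In each example $F_\infty=F(\Ep)$. Condition \eqref{criterion} only involves the image of Galois and the reduction of the $j$-invariant at the primes above $p$, so no descent is needed.

\paragraph{A family with $p=3$.} Let $F=\QQ(\mu_3)$. For $t\in F$ with $t^3\neq1$, consider
\begin{equation}
E:\ x^3+y^3+z^3=3txyz,\qquad j(E)=\frac{27t^3(t^3+8)^3}{(t^3-1)^3}.
\end{equation}
The $3$-torsion of $E$ is rational over $F$. So $\Sigma$ lies in the first congruence subgroup of $GL_2(\ZZ_3)$, and $m=1$. As $s\leq2$, Conjecture~\ref{conj} holds for every member of the family without complex multiplication. Normalise $\ord$ by $\ord(3)=1$. If $\ord(t)\leq-1$, then $\ord(j(E))=3+3\ord(t)\leq0$, so $E$ is not potentially supersingular. For all such $E$ without complex multiplication, $\cC(E/F_\infty)$ is $\Lambda(\Sigma)$-torsion, whatever the rank of $E(F)$ may be.

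\paragraph{Mixed reduction with $p=5$.} Let $\alpha=\sqrt[3]2$ and $F=\QQ(\mu_5,\alpha)$, so that $d=12$. There are two primes $v_1,v_2$ above $5$, of local degrees $4$ and $8$, and $\alpha\equiv3$ modulo $v_1$. Let
\begin{equation}
E:\ y^2+(1-t)xy-ty=x^3-tx^2,\qquad t=-(\alpha^2+3\alpha+6).
\end{equation}
The point $(0,0)$ has order $5$ and $\mu_5\subset F$, so $\Sigma$ is pro-$5$ and $m=1$. Writing $t=3+u$, we have $u=25/(\alpha-3)$ and
\[
c_4=u^4-40u^2-120u-80,\qquad\Delta=t^5(u^2-5u-25).
\]
The $j$-invariant is not integral at the primes above $2$, so $E$ has no complex multiplication. At $v_1$ we have $u\equiv3$ and $t\equiv1$, so $c_4$ and $\Delta$ are units and the reduction is good and ordinary. At $v_2$, with $\ord(5)=1$, we have $\ord(u)=2$ and hence $\ord(j(E))=1$, so the reduction is potentially supersingular. Thus $s=4$, and \eqref{criterion} reads $16<20$. The bounds \eqref{old} place the $\Lambda(\Sigma)$-rank of $\cC(E/F_\infty)$ between $8$ and $12$. Theorem~\ref{main} gives
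\begin{equation}
\rank_{\Lambda(\Sigma)}\cC(E/F_\infty)=8 .
\end{equation}

\paragraph{Arbitrary $p\geq5$.} The group $GL_2(\ZZ_p)$ has no element of order $p$, so a Sylow pro-$p$ subgroup of $\Sigma$ is torsion-free, and $m\leq(p-1)^2(p+1)$. Take $d\geq(p-1)^2(p+1)$, and let $F=\QQ(\theta)$, where $\theta$ is a root of $X^d-X^{d-1}+p$. This polynomial is irreducible, since its constant term is prime and all its complex roots lie outside the closed unit disc. There is one prime above $p$ at which $\theta\equiv1$, and it has local degree one. At all the others $\theta\equiv0$.

Choose integers $j_0$ and $j_1$ whose reductions modulo $p$ are respectively a supersingular and an ordinary $j$-invariant, and let $E$ be any elliptic curve over $F$ with
\begin{equation}
j(E)=j_0+(j_1-j_0)\theta+\frac p2 .
\end{equation}
Then $E$ has no complex multiplication and $s=1$. Since $m<d+2$, we conclude that
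\begin{equation}
\rk\cC(E/F_\infty)=d-1=\tau_p(E/F).
\end{equation}
The same holds for every curve over $F$ without complex multiplication whose $j$-invariant has the same reductions at the primes above $p$.

\begin{thebibliography}{99}

\bibitem{balisterhowson} P. N. Balister and S. Howson, Note on Nakayama's lemma for compact $\Lambda$-modules, \emph{Asian J. Math.} 1 (1997), 224--229.

\bibitem{blls} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, On the growth of Betti numbers in $p$-adic analytic towers, \emph{Groups Geom. Dyn.} 8 (2014), 311--329.

\bibitem{coates} J. Coates, Fragments of the $GL_2$ Iwasawa theory of elliptic curves without complex multiplication, in \emph{Arithmetic theory of elliptic curves}, Lecture Notes in Math. 1716, Springer, 1999, 1--50.

\bibitem{coatesgreenberg} J. Coates and R. Greenberg, Kummer theory for abelian varieties over local fields, \emph{Invent. Math.} 124 (1996), 129--174.

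\bibitem{coateshowson} J. Coates and S. Howson, Euler characteristics and elliptic curves II, \emph{J. Math. Soc. Japan} 53 (2001), 175--235.

\bibitem{faltings} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \emph{Invent. Math.} 73 (1983), 349--366.

\bibitem{feng} P. Feng, Arithmetic tensor geometry and the cost of sharing information, arXiv:2612.21913.

\bibitem{greenberg} R. Greenberg, On the structure of certain Galois groups, \emph{Invent. Math.} 47 (1978), 85--99.

\bibitem{harris} M. Harris, $p$-adic representations arising from descent on abelian varieties, \emph{Compositio Math.} 39 (1979), 177--245; correction, ibid. 121 (2000), 105--108.

\bibitem{hidatilouine} H. Hida and J. Tilouine, On the anticyclotomic main conjecture for CM fields, \emph{Invent. Math.} 117 (1994), 89--147.

\bibitem{howson} S. Howson, Euler characteristics as invariants of Iwasawa modules, \emph{Proc. London Math. Soc.} (3) 85 (2002), 634--658.

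\bibitem{kaplansky} I. Kaplansky, The Weierstrass theorem in fields with valuations, \emph{Proc. Amer. Math. Soc.} 1 (1950), 356--357.

\bibitem{lazard} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. IH\'ES} 26 (1965).

\bibitem{linyin} Z. Lin and M. Yin, On Greenberg's conjecture for rational elliptic curves at Eisenstein primes, arXiv:2609.40282.

\bibitem{maksoud} A. Maksoud, On the rank of Leopoldt's and Gross's regulator maps, \emph{Doc. Math.} 28 (2023), 1441--1471.

\bibitem{nsw} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{neumann} A. Neumann, Completed group algebras without zero divisors, \emph{Arch. Math.} 51 (1988), 496--499.

\bibitem{ochivenjakob} Y. Ochi and O. Venjakob, On the ranks of Iwasawa modules over $p$-adic Lie extensions, \emph{Math. Proc. Cambridge Philos. Soc.} 135 (2003), 25--43.

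\bibitem{roy} D. Roy, Matrices whose coefficients are linear forms in logarithms, \emph{J. Number Theory} 41 (1992), 22--47.

\bibitem{schneider} P. Schneider, $p$-adic height pairings II, \emph{Invent. Math.} 79 (1985), 329--374.

\bibitem{serre} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{venjakob} O. Venjakob, On the structure theory of the Iwasawa algebra of a $p$-adic Lie group, \emph{J. Eur. Math. Soc.} 4 (2002), 271--311.

\bibitem{waldschmidt} M. Waldschmidt, Transcendance et exponentielles en plusieurs variables, \emph{Invent. Math.} 63 (1981), 97--127.

\bibitem{waldschmidt2} M. Waldschmidt, A lower bound for the $p$-adic rank of the units of an algebraic number field, in \emph{Topics in classical number theory}, Colloq. Math. Soc. J\'anos Bolyai 34, North-Holland, 1984, 1617--1650.

\bibitem{zerbes} S. L. Zerbes, Selmer groups over $p$-adic Lie extensions I, \emph{J. London Math. Soc.} (2) 70 (2004), 586--608.

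\end{thebibliography}

\end{document}
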